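\documentclass[12pt,twoside]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\bX}{{\mathbf X}}
\newcommand{\Adj}{\operatorname{Adj}}
\newcommand{\Mld}{\operatorname{Mld}}
\newcommand{\ld}{\operatorname{ld}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theom}{Theorem}
\newtheorem{corm}[theom]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{The set of adjoint thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
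A toric minimal log discrepancy is the first degree in which a certain
adjoint divisor has a section. We extend the toric ascending chain
condition and index theorem, read in this way, to all projective log
varieties whose log canonical class is bounded by the polarization.
\end{abstract}

\maketitle

\section*{Introduction}

Shokurov conjectured that minimal log discrepancies of a fixed dimension
satisfy the ascending chain condition, provided the log discrepancies in
codimension one lie in a set $A\subseteq[0,1]$ which satisfies
it~\cite{Sho88}. Together with lower semicontinuity, recently proved by
Landi~\cite{Landi}, this would imply the termination of
flips~\cite{Sho04}. In the toric case the conjecture was proved by
Borisov~\cite{Bor} and Ambro~\cite{Amb06}. Ambro also showed, for standard
coefficients, that a toric minimal log discrepancy bounds the Cartier
index~\cite{Amb08}. The numbers in question are
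$$
\min\{\langle x,a\rangle;\ x\in N,\ x_1,\ldots,x_k>0\},
$$
where $\Z^k\subseteq N\subset\Q^k$ is a lattice, $a\in A^k$ and
$\langle x,a\rangle=\sum_j x_ja_j$.

The interior lattice points of a cone have two meanings. They are
valuations of one toric variety, and canonical forms on the dual one. Each
meaning suggests a statement about arbitrary varieties. The first is
Shokurov's conjecture. It remains open, and we prove no new case of it. In
this note we formulate and prove the second.

Let $X$ be a normal complex projective variety of dimension $d$, and $B$ an
effective $\Q$-divisor such that $K_X+B$ is $\Q$-Cartier. No condition is
imposed on the singularities. Let $M_1,\ldots,M_k$ be base point free
Cartier divisors such that $M=\sum_jM_j$ is big and $M-(K_X+B)$ is
pseudo-effective. Let $\Z^k\subseteq N\subset\Q^k$ be a lattice such that,
for every $x\in N$, the fractional part of $L(x)=\sum_jx_jM_j$ is at most
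$B$. Choose a log resolution $\pi\colon V\to X$ of the $M_j$. The {\em
adjoint threshold} of these data $\bX$, with weights $a\in[0,1]^k$, is
$$
\tau(\bX,a)=\min\left\{\langle x,a\rangle\ \left|
\begin{array}{l}
x\in N,\ x_1,\ldots,x_k>0\\
H^0(V,K_V+\lceil\pi^*L(x)\rceil)\ne0
\end{array}\right.\right\}.
$$
Let $\Adj_{d,k}(A)$ be the set of these numbers with $a\in A^k$. The toric
minima above are the case in which $X$ is a point.

\begin{theom}\label{main}
The following hold for $d\ge0$, $k\ge1$ and $A\subseteq[0,1]$.
\begin{itemize}
\item[(1)] The set $\Adj_{d,k}(A)$ satisfies the ascending chain condition
whenever $A$ does.
\item[(2)] Every accumulation point of $\Adj_{d,k}(A)$ has the form
$\langle x,a\rangle$, with $x\in\Q^k\cap[0,d+1]^k$ and $a$ in the closure
of $A^k$.
\item[(3)] The index of $\langle\Z^k,a\rangle$ in $\langle N,a\rangle$ is
bounded in terms of $d$, $k$, $a$ and $\tau(\bX,a)$.
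\end{itemize}
\end{theom}

For $k=1$ this is a result on effective non-vanishing for Weil divisors.
The following form applies to every polarization of a klt Fano or
Calabi--Yau variety.

\begin{corm}\label{weil}
Fix $d$. Let $(X,B)$ be a projective klt pair of dimension $d$ with
rational coefficients, $L$ a nef and big Weil divisor, and $r$ a positive
integer such that $rL$ is Cartier and $rL-(K_X+B)$ is nef. Let $m$ be the
least positive integer with $H^0(X,K_X+mL)\ne0$. Then the numbers $m/r$
satisfy the ascending chain condition, their accumulation points are
rational, and each of them comes from only finitely many pairs $(m,r)$.
\end{corm}

For example, there is $\delta=\delta(d)>0$ such that $m<r$ implies
$m\le(1-\delta)r$, while $m=r$ implies that $r$ is bounded. If $X$ is
$\epsilon$-log canonical and $L-K_X$ is pseudo-effective, then $m$ itself
is bounded, by Birkar~\cite{Bir}. Without a bound on the singularities this
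fails, already for toric varieties. If one asks for pseudo-effectivity
instead of a section, the ascending chain condition is Fujita's spectrum
conjecture, proved for smooth varieties by Di Cerbo~\cite{DiC}. That
threshold does not see the lattice $N$.

The proof has three steps. The method of Angehrn and Siu~\cite{AS} gives a
subvariety $F\subseteq X$ of bounded degree, which is either $X$ or a log
canonical centre of a very small multiple of $M$. Kawamata's
subadjunction~\cite{Kaw,Amb04} shows that $F$ is log birationally bounded,
as in the work of Hacon, M\textsuperscript{c}Kernan and Xu~\cite{HMX}. It
also lets us lift sections from $F$ to $X$, if they satisfy the required
inequalities with a fixed margin. Finally, on a bounded family the number
of sections is an Euler characteristic, so it is constant along families of
fractional parts with the same cohomology class (compare Budur~\cite{Bud}).
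The margin is then supplied by a limit of subgroups of a torus, which is
the idea of Lawrence~\cite{Law} used by Borisov and Ambro.

Our bounds are not effective, and we do not identify the accumulation
points with thresholds of smaller dimension, as~\cite{Amb06} does in the
toric case. The assumption on $M-(K_X+B)$ is used only to bound $F$. We do
not know if it is necessary.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Polarized log varieties}

We work over $\C$. A $\Q$-Cartier divisor $D$, its pullbacks, and its
restrictions to subvarieties not contained in its support are denoted by
the same letter. For a prime divisor $P$ over $X$, the multiplicity of $D$
along $P$ is $\ord_PD$. We say that $D$ {\em descends} to a birational
model $Y$ if some $\Q$-Cartier divisor on $Y$ has the same multiplicity
along every $P$.

The log discrepancy of $(X,B)$ at $P$ is $\ld(P;X,B)$, and we omit $B$ if
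it is zero. For a nonzero rational top form $\sigma$ we set
$\ld(P;\sigma)=1+\ord_P\sigma$. Thus
\begin{equation}\label{ld}
\ld(P;\sigma)=\ld(P;X,B)+\ord_P(\dv_X\sigma+B).
\end{equation}

\begin{defn}
A {\em polarized log variety} $\bX=(X,B,M_1,\ldots,M_k,N)$ of type $(d,k)$
consists of:
\begin{itemize}
\item[(i)] a normal projective variety $X$ of dimension $d$, and an
effective $\Q$-divisor $B$ such that $K_X+B$ is $\Q$-Cartier;
\item[(ii)] base point free Cartier divisors $M_j$ such that $M=\sum_jM_j$
is big and $M-(K_X+B)$ is pseudo-effective;
\item[(iii)] a lattice $\Z^k\subseteq N\subset\Q^k$ such that
$\{L(x)\}\le B$ for all $x\in N$, where $L(x)=\sum_jx_jM_j$.
\end{itemize}
\end{defn}

\begin{defn}
Let $x\in N$, and let $F\subseteq X$ be a subvariety contained in the
support of no $M_j$. A nonzero rational top form $\sigma$ on $F$ is {\em
$x$-adjoint} if
$$
\ld(P;\sigma)+\ord_PL(x)>0
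$$
for every prime divisor $P$ over $F$. The vector $x$ is {\em adjoint} if
its coordinates are positive and $X$ has an $x$-adjoint form.
\end{defn}

The next lemma shows that $\tau(\bX,a)$ is the minimum of
$\langle x,a\rangle$ over the adjoint vectors.

\begin{lem}\label{basic}
\begin{itemize}
\item[(1)] Let $Y$ be a smooth projective model of $F$, to which $L(x)$
descends with simple normal crossings fractional part. Then the
$x$-adjoint forms on $F$ are the nonzero sections of
$K_Y+\lceil L(x)\rceil$.
\item[(2)] If $(X,B)$ is klt, the $x$-adjoint forms on $X$ are the nonzero
sections of $K_X+\lceil L(x)\rceil$.
\item[(3)] For $a\in[0,1]^k$, the minimum of $\langle x,a\rangle$ over the
adjoint vectors exists, and it is attained in $(0,d+1]^k$.
\end{itemize}
\end{lem}

\begin{proof}
For $n\in\Z$ and $\ell\in\Q$, we have $1+n+\ell>0$ if and only if
$n+\lceil\ell\rceil\ge0$. So $x$-adjoint forms are sections, in both (1)
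and (2). For the converse, apply~\eqref{ld} to the klt pair
$(Y,\lceil L(x)\rceil-L(x))$ in (1), and to $(X,B)$ in (2). In the second
case we use $\lceil L(x)\rceil-L(x)=\{L(-x)\}\le B$.

(3) If $x\in N$ has positive coordinates, $L(x)$ is nef and big. By
Kawamata--Viehweg vanishing, $h(x)=h^0(V,K_V+\lceil L(x)\rceil)$ is then an
Euler characteristic. Hence $h(x+n)$ is a polynomial of degree at most $d$
in $n\in\Z^k$, as long as $x+n$ has positive coordinates. It is nonzero
because $M$ is big, so adjoint vectors exist. Suppose that $x$ is adjoint
and $x_j>d+1$. There are $d+1$ numbers in $(x_j+\Z)\cap(0,d+1]$, and $h$
cannot vanish when $x_j$ is replaced by each of them. So we may lower the
coordinates one at a time until $x$ lies in the finite set
$N\cap(0,d+1]^k$.
\end{proof}

\begin{rem}
For $d=0$ every vector of $N$ with positive coordinates is adjoint.
By~\cite[Proposition 2.3]{Amb06}, the set $\Mld^{tor}_k(A)$ of toric
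minimal log discrepancies is contained in $\bigcup_{s\le k}\Adj_{0,s}(A)$.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Restriction and lifting of adjoint forms}

Let $X$ be normal and projective, and let $\Delta$ be an effective
$\Q$-divisor with $K_X+\Delta$ $\Q$-Cartier. A subvariety $F\subsetneq X$
is an {\em exceptional centre} of $(X,\Delta)$ if the pair is log canonical
at the generic point of $F$, exactly one prime divisor $E$ of log
discrepancy zero has a centre containing $F$, and that centre is $F$.

Choose a log resolution $\mu\colon W\to X$ on which $E$ appears, and write
$$
K_W+E+\Gamma=\mu^*(K_X+\Delta).
$$
Let $g\colon E\to F^\nu$ be the induced morphism to the normalization of
$F$. The components of $\Gamma|_E$ which dominate $F$ have coefficients
less than one. For a prime divisor $P$ over $F$, set
$$
t(P)=\inf\frac{\ld(Q;E,\Gamma|_E)}{e},
$$
where $Q$ runs over the prime divisors over $E$ whose valuation restricts
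to $e\cdot\ord_P$ on $\C(F)$, for some $e\ge1$. This is the log canonical
threshold of the fibre over the generic point of $P$.

We use the following theorem of Kawamata and
Ambro~\cite[Theorem 0.2]{Amb04}. If $g_*\cO_E(\lceil-\Gamma|_E\rceil)$ has
rank one, then on every sufficiently high smooth projective model $F'$ of
$F$ the {\em moduli part}
$$
J=(K_X+\Delta)|_{F'}-K_{F'}-\sum_{P\subset F'}(1-t(P))P
$$
is nef. Part (2) below is a twisted form of Kawamata's argument for the
effectivity of the discriminant~\cite{Kaw}.

\begin{lem}\label{subadj}
Let $F$ be an exceptional centre of $(X,\Delta)$.
\begin{itemize}
\item[(1)] The moduli part is nef on every sufficiently high model of $F$.
\item[(2)] Let $L$ be a $\Q$-Cartier divisor on $X$ whose support does not
contain $F$, such that $\{L\}\le\Delta$. Then $1-t(P)\ge\{\ord_PL\}$ for
every prime divisor $P\subset F^\nu$. In particular $t(P)\le1$.
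\end{itemize}
\end{lem}

\begin{proof}
We may assume that $\mu$ resolves $L$ too. Since
$$
\lceil L-\Gamma\rceil-E=K_W+\lceil L-\mu^*(K_X+\Delta)\rceil,
$$
relative Kawamata--Viehweg vanishing shows that
$$
\mu_*\cO_W(\lceil L-\Gamma\rceil)\to\mu_*\cO_E(\lceil(L-\Gamma)|_E\rceil)
$$
is surjective. The first sheaf is contained in $\cO_X(\lfloor L\rfloor)$,
because $\{L\}\le\Delta$. So every local section of the second sheaf is a
function $\varphi\in\C(F)$ such that $\dv\varphi+L\ge0$ on the
corresponding open subset of $F^\nu$. For $L=0$, this gives the rank
condition, hence (1).

For (2), let $\xi\in F$ be the image of the generic point of $P$, and let
$\ell=\ord_PL$. Suppose that $t(P)>1-\{\ell\}$. Choose $\varphi\in\C(F)$
with $\ord_P\varphi=-\lfloor\ell\rfloor-1$, and with very large order along
the other prime divisors of $F^\nu$ over $\xi$. Then
$\ord_P\varphi+\ell+t(P)>0$. It follows that
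$$
\ord_Q\varphi+\ord_QL+\ld(Q;E,\Gamma|_E)>0
$$
for every prime divisor $Q\subset E$ whose image contains $\xi$. Thus
$\varphi$ is a section of the second sheaf near $\xi$. But
$\ord_P\varphi+\ell<0$, a contradiction.
\end{proof}

Now fix a polarized log variety $\bX$. Fix a resolution $V\to X$, a reduced
simple normal crossings divisor $\Sigma_V$ which supports the pullbacks of
the $M_j$, and a canonical divisor $K_V$. A property holds for {\em very
general} subvarieties if it holds for those not contained in a certain
countable union of proper closed subsets of $X$. We always include in this
union the locus over which $V\to X$ is not an isomorphism, the support of
$B$, and the images of $\Sigma_V$ and of the support of $K_V$. We identify
the function fields of a very general subvariety and of its proper
transform on $V$.

\begin{lem}\label{cover}
A very general subvariety $F$ has a nonzero rational top form $\sigma_0$
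such that
$$
\rho(P):=\ld(P;\sigma_0)-\ord_PK_V\ge\max(1,\ord_P\Sigma_V)
$$
for every prime divisor $P$ over $F$.
\end{lem}

\begin{proof}
Let $p=\dim F$. The subvarieties of $V$ form countably many families. By
Noetherian induction, those not contained in $\Sigma_V$ are birational
images of fibres of countably many smooth projective families $U\to T$,
under morphisms $u\colon U\to V$, with the following properties. The base
$T$ is smooth and irreducible. The divisor $S=u^{-1}(\Sigma_V)_{red}$ has
simple normal crossings over $T$. Either $u$ is not dominant, or it is
smooth at the generic point of every fibre.

A very general $F$ is the image of a fibre $\tilde F$ of a family of the
second kind. Replace $T$ by a general smooth germ of dimension $d-p$
through the corresponding point. Then $u$ is \'etale at the generic point
of $\tilde F$. The pullback of logarithmic forms
$u^*\omega_V(\Sigma_V)\to\omega_U(S)$ is therefore nonzero along
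$\tilde F$, and $\omega_U|_{\tilde F}\simeq\omega_{\tilde F}$. This gives a
form $\sigma_0$ with $\dv\sigma_0+S\ge u^*(K_V+\Sigma_V)$ on $\tilde F$.
By~\eqref{ld},
$$
\rho(P)\ge\ld(P;\tilde F)-\ord_PS+\ord_P\Sigma_V.
$$
The right hand side is at least $1$ because $S\le u^*\Sigma_V$. It is at
least $\ord_P\Sigma_V$ because $(\tilde F,S)$ is log canonical.
\end{proof}

For a nonzero $\varphi\in\C(F)$ we have
\begin{equation}\label{rho}
\ld(P;\varphi\sigma_0)=\rho(P)+\ord_P\varphi+\ord_PK_V.
\end{equation}

\begin{prop}\label{restrict}
If $x$ is adjoint, a very general subvariety has an $x$-adjoint form.
\end{prop}

\begin{proof}
Choose a nonzero $\varphi\in\C(V)$ with
$\dv\varphi+K_V+\lceil L(x)\rceil\ge0$ on $V$. A very general $F$ is not
contained in the support of $\dv\varphi$. By~\eqref{rho},
$$
\ld(P;\varphi|_F\cdot\sigma_0)+\ord_PL(x)\ge
\rho(P)-\ord_P(\lceil L(x)\rceil-L(x)),
$$
the rounding being taken on $V$. This is positive by Lemma~\ref{cover},
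since $\lceil L(x)\rceil-L(x)\le c\Sigma_V$ for some $c<1$.
\end{proof}

The converse holds for exceptional centres, with a margin.

\begin{prop}\label{lift}
Let $F$ be a very general subvariety of dimension $p$. Assume that $F$ is
an exceptional centre of $(X,B+\Delta)$, where
$0\le\Delta\sim_\Q\epsilon M$. Let $Y$ be a smooth projective model of $F$
to which $M$ descends, and $H$ a very ample divisor on $Y$ with $H-M$ nef.
Let $x\in N$ with $x_j>\epsilon$ for all $j$. If $F$ has a nonzero rational
top form $\sigma$ such that
$$
\ld(P;\sigma)+\ord_PL(x)>2\epsilon(H^p)\ld(P;Y)
$$
for every prime divisor $P$ over $F$, then $x$ is adjoint.
\end{prop}

\begin{proof}
The proper transform $F_V$ is an exceptional centre of $(V,\Delta)$. In
this proof $W$, $E$, $\Gamma$, $t(P)$ and $J$ refer to that pair, and $W$
resolves the $M_j$ as well.

(1) We claim that
\begin{equation}\label{small}
\rho(P)-t(P)\le2\epsilon(H^p)\ld(P;Y)
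\end{equation}
for every $P$. There is nothing to prove if $p=0$. Take a high smooth model
$F'$ which contains the given divisor and dominates $Y$ and $F_V^\nu$. Set
$$
\Psi=\sum_{P\subset F'}(\rho(P)-t(P))P.
$$
Taking $K_{F'}=\dv\sigma_0$ in the definition of the moduli part, we get
$\Psi+J\sim_\Q\epsilon M$. Thus $-\Psi$ is nef over $F_V^\nu$. The
pushforward of $\Psi$ to $F_V^\nu$ is effective, since
$\rho(P)\ge1\ge t(P)$ there. By the negativity lemma, $\Psi\ge0$.

The divisor
$$
2\epsilon H-\Psi\sim_\Q\epsilon H+\epsilon(H-M)+J
$$
is big. Hence there is an effective $\Theta\sim_\Q2\epsilon H$ on $Y$ whose
pullback is at least $\Psi$. The multiplicity of $\Theta$ at any point is
at most $2\epsilon(H^p)$. An effective $\Q$-divisor of multiplicity at most
one everywhere on a smooth variety is log
canonical~\cite[Proposition 9.5.13]{Laz}. This proves~\eqref{small}.

(2) On $W$, consider the divisor
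$$
D=\lceil K_V+L(x)-\Gamma\rceil=K_W+E+\lceil L(x)-\Delta\rceil.
$$
Its support does not contain $E$. Write $\sigma=\varphi\sigma_0$. We claim
that $\varphi$ is a section of $D|_E$, that is,
$$
\ord_Q\varphi+\ord_Q(K_V+L(x))+\ld(Q;E,\Gamma|_E)>0
$$
for every prime divisor $Q\subset E$. If $Q$ dominates $F$, the first two
terms vanish and the last is positive. Otherwise $\ord_Q$ restricts to
$e\cdot\ord_P$ for some prime divisor $P$ over $F$. By~\eqref{rho}, the sum
is at least
$$
e\bigl(\ld(P;\sigma)+\ord_PL(x)-\rho(P)+t(P)\bigr).
$$
This is positive by~\eqref{small} and the assumption on $\sigma$.

(3) The divisor $L(x)-\Delta\sim_\Q\sum_j(x_j-\epsilon)M_j$ is nef and big,
so $H^1(W,D-E)=0$. Therefore $\varphi$ lifts to a nonzero section of $D$.
The multiplicity of $\Delta$ along $E$ is $\ld(E;V)\ge1$, hence
$D\le K_W+\lceil L(x)\rceil$. By Lemma~\ref{basic}, $x$ is adjoint.
\end{proof}

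%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Centres of bounded degree}

Propositions~\ref{restrict} and~\ref{lift} are useful when $\epsilon$ is
small and $F$ is bounded. We now show that both can be arranged along any
sequence of polarized log varieties.

Say that $F$ has {\em cost at most $\epsilon$} if $F=X$, or if $F$ is an
exceptional centre of $(X,B+\Delta)$ for some $0\le\Delta\sim_\Q cM$ with
$c\le\epsilon$. Fix an effective $\Q$-divisor $D_0$ with $M-D_0$ ample, and
an effective $D_1\sim_\Q2M-(K_X+B)$. Very general subvarieties are from now
on not contained in the support of $D_0+D_1$. In particular, $M$ is big on
them. The following lemma is the inductive step of Angehrn and Siu;
see~\cite[\S6]{Kol97} or~\cite[\S10.4]{Laz}.

\begin{lem}\label{cut}
Let $F$ be a very general subvariety of dimension $p\ge1$ and cost at most
$\epsilon$. If $M^p\cdot F>(p/\eta)^p$ for a rational $\eta>0$, there is a
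very general subvariety $F'\subsetneq F$ of cost at most $\epsilon+2\eta$.
\end{lem}

\begin{proof}
Set $\Delta=0$ if $F=X$. Let $z$ be a very general point of $F$. The
divisor $M'=M-\lambda D_0$ is ample for small rational $\lambda>0$, and
still $M'^p\cdot F>(p/\eta)^p$. So some effective divisor in the
$\Q$-linear class of $\eta M'|_F$ has multiplicity larger than $p$ at $z$.
By Serre vanishing, it is the restriction of an effective
$D\sim_\Q\eta M'$, and high multiples of these extensions form a linear
system which is free outside $F$. Choose $D$ general.

The pair $(X,\Delta+D)$ is not log canonical at $z$. This is clear if
$F=X$. Otherwise the fibre of $E\to F$ over $z$ is smooth of codimension
$p$, none of its components lies in the support of $\Gamma$, and $D|_E$ has
multiplicity larger than $p$ along it. For small $\gamma>0$, the pair
$(X,(1-\gamma)\Delta+D)$ is still not log canonical at $z$. Near $z$ it is
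klt outside a proper closed subset of $F$.

Scale $D$ down to the log canonical threshold at $z$, and let $F'$ be the
minimal log canonical centre through $z$. By tie
breaking~\cite[Proposition 8.7.1]{Kol07}, $F'$ becomes an exceptional
centre after we scale the boundary slightly down and add an effective
divisor equivalent to an arbitrarily small multiple of $M'$. Finally, add a
multiple of $D_0$ to make the total class proportional to $M$. Neither
$D_0$ nor $B$ passes through $z$. The subvariety $F'$ is very general
because it contains $z$.
\end{proof}

\begin{prop}\label{family}
Let $(\bX_i)_{i\ge1}$ be polarized log varieties of type $(d,k)$. After
passing to a subsequence, there exist
\begin{itemize}
\item very general subvarieties $F_i\subseteq X_i$ of cost at most
$\epsilon_i$, with $\epsilon_i\to0$,
\item a smooth projective morphism $\mathcal Y\to T$ with connected fibres,
to a smooth irreducible affine variety, and line bundles
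$\mathcal M_1,\ldots,\mathcal M_k$ on $\mathcal Y$,
\item a divisor $\Sigma=\Sigma_1+\cdots+\Sigma_s$ with simple normal
crossings over $T$, each $\Sigma_b$ having irreducible fibres,
\end{itemize}
with the following properties. Each $F_i$ is birational to a fibre $Y_i$.
The $j$-th polarizing divisor of $\bX_i$ descends to a divisor of
$\mathcal M_j|_{Y_i}$. For every $x\in N_i$, the fractional part of
$L_i(x)$ on $Y_i$ is supported on $\Sigma$.
\end{prop}

\begin{proof}
(1) Start with $F_i=X_i$. If the degrees of the $F_i$ with respect to the
polarizations tend to infinity, apply Lemma~\ref{cut} with $\eta_i\to0$,
and pass to a subsequence of constant dimension. After at most $d$ steps,
and one more subsequence, we obtain very general $F_i$ of dimension $p$, of
degree at most a constant $v$, and of cost at most $\epsilon_i\to0$. We may
assume $\epsilon_i\le1$. If $p=0$, take $\mathcal Y=T$ to be a point.
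Assume $p\ge1$ and drop the index $i$.

(2) Let $\Sigma_0$ be the sum of the prime divisors $P\subset F^\nu$ such
that $\ord_PL(x)\notin\Z$ for some $x\in N$. We claim that
\begin{equation}\label{deg}
\bigl(K_{F^\nu}+\tfrac12\Sigma_0\bigr)\cdot M^{p-1}\le3v.
\end{equation}
Since $F$ is not contained in the support of $D_1$, we have
$(K_X+B)\cdot M^{p-1}\cdot F\le2v$. If $F=X$, the claim follows from
$B\ge\frac12\Sigma_0$. Otherwise apply Lemma~\ref{subadj} to $(X,B+\Delta)$
and the divisors $\pm L(x)$. It gives $1-t(P)\ge0$ for all
$P\subset F^\nu$, and $1-t(P)\ge\frac12$ for the components of $\Sigma_0$.
The moduli part is nef, and divisors exceptional over $F^\nu$ have degree
zero against $M^{p-1}$. So the left hand side of~\eqref{deg} is at most
$(K_X+B+\Delta)\cdot M^{p-1}\cdot F\le3v$.

(3) Let $\tilde F\to F^\nu$ be a resolution. Choosing $p+1$ general
sections of $M$ and of each $M_j$, we get morphisms
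$f,f_1,\ldots,f_k\colon\tilde F\to\PP^p$, with $f$ generically finite. By
Grauert--Riemenschneider and Kawamata--Viehweg vanishing, the sheaf
$f_*\omega_{\tilde F}\otimes\cO(p+1)$ is $0$-regular, hence globally
generated. So $|K_{\tilde F}+(p+1)M|$ is nonempty and separates the points
of a general fibre of $f$. There are two consequences.

First, $K_{F^\nu}\cdot M^{p-1}\ge-(p+1)v$. By~\eqref{deg}, the divisorial
part $S\subset\PP^p$ of the image of $\Sigma_0$ has degree at most
$2(p+4)v$.

Second, $|K_{\tilde F}+(p+2)M|$ defines a birational map onto a subvariety
of some $\PP^n$. We may assume that its mobile part $H$ is free.
By~\eqref{deg}, $(H+2M)\cdot M^{p-1}\le(p+7)v$. Since $M^p\cdot F\ge1$, the
Hodge index inequality~\cite[Theorem 1.6.1]{Laz} gives
$$
(H+2M)^p\le((p+7)v)^p.
$$
In particular $n\le H^p+p-1$ is bounded. The image of $\tilde F$ in
$\PP^n\times(\PP^p)^{k+1}$, under $|H|,f,f_1,\ldots,f_k$, is a birational
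model of $F$ of bounded degree.

(4) These models, together with the hypersurfaces $S$, lie in a family of
finite type. Stratify the base, resolve the generic fibres, make \'etale
base changes, and pass to a subsequence. We obtain $\mathcal Y\to T$ and
$\Sigma$ as in the statement, with morphisms
$f,f_j\colon\mathcal Y\to\PP^p$ inducing the given ones. We can arrange
that $\Sigma|_{Y_i}$ contains $f^{-1}(S_i)$ and the support of the
ramification divisor of $f|_{Y_i}$. Set $\mathcal M_j=f_j^*\cO(1)$. The
divisor $M_j$ differs from the pullback of a hyperplane under $f_j$ by a
principal divisor, so it descends to $Y_i$.

Let $P\subset Y_i$ be a prime divisor not contained in $\Sigma$. Then
$f(P)$ is a divisor of $\PP^p$, so $P$ appears as a divisor on $F_i^\nu$.
It is not a component of $\Sigma_0$, since $f(P)\not\subset S_i$. Therefore
$\ord_PL_i(x)\in\Z$ for every $x\in N_i$.
\end{proof}

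%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Accumulation points of $\Adj_{d,k}(A)$}

A closed subgroup of $\R^n$ containing $\Z^n$ is the set on which finitely
many integral linear forms take integer values. Its connected components
are a locally finite family of parallel rational affine subspaces. We need
only the following elementary fact, in the spirit of~\cite{Law}.

\begin{lem}\label{groups}
Let $(G_i)_{i\ge1}$ be closed subgroups of $\R^n$ containing $\Z^n$. After
passing to a subsequence, there is a closed subgroup $G$ containing all the
$G_i$, such that every point of $G$ is the limit of a sequence of points
$w^i\in G_i$.
\end{lem}

\begin{proof}
Closed subgroups of $\R^n/\Z^n$ satisfy the descending chain condition.
Choose $G$ minimal among those which contain $G_i$ for infinitely many $i$,
and keep only these $i$. A nontrivial character of $G/\Z^n$ is then trivial
on $G_i$ for only finitely many $i$. Hence the Haar probability measures of
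$G_i/\Z^n$ converge weakly to that of $G/\Z^n$. So every nonempty open
subset of $G$ meets $G_i$ for all large $i$.
\end{proof}

\begin{prop}\label{limit}
Let $(\bX_i)_{i\ge1}$ be polarized log varieties of type $(d,k)$, with
adjoint vectors $x^i\in(0,d+1]^k$. After passing to a subsequence, there
exist $s\ge0$, a closed subgroup
$\Z^{k+s}\subseteq G\subseteq\R^k\times\R^s$ and a connected component $C$
of $G$ such that:
\begin{itemize}
\item[(1)] The projection of $G$ to $\R^k$ contains every $N_i$.
\item[(2)] For every $i$ there is $\delta^i\in[0,1)^s$ with
$(x^i,\delta^i)\in C$.
\item[(3)] Let $(x,\delta)\in C$, with all $x_j>0$ and all $\delta_b<1$.
Then there are adjoint vectors $y^i$ of $\bX_i$ which converge to $x$.
\end{itemize}
\end{prop}

\begin{proof}
Apply Proposition~\ref{family}, with $F_i$ general enough for
Proposition~\ref{restrict} to hold for $x^i$, and for
Proposition~\ref{lift}. For $(x,\delta)\in\R^k\times\R^s$, set
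$$
D_i(x,\delta)=L_i(x)+\sum_b\delta_b\Sigma_b|_{Y_i}.
$$
Let $G_i$ be the group of $(x,\delta)\in N_i\times\R^s$ such that
$D_i(x,\delta)$ is an integral divisor on $Y_i$. It is a lattice containing
$\Z^{k+s}$, and it projects onto $N_i$. Lemma~\ref{groups} gives $G$, and
(1) holds. Define $\delta^i$ by $D_i(x^i,\delta^i)=\lceil L_i(x^i)\rceil$.
The points $z^i=(x^i,\delta^i)\in G_i$ are bounded, so we may assume that
they lie in one component $C$. This gives (2).

We claim that
\begin{equation}\label{sections}
H^0(Y_i,K_{Y_i}+D_i(w))\ne0\quad\text{for all $i$ and all }w\in G_i\cap C.
\end{equation}
Let $c_i\colon\R^{k+s}\to H^2(Y_i,\R)$ send $w$ to the class of $D_i(w)$.
The classes of $\mathcal M_j$ and $\Sigma_b$ are defined on $\mathcal Y$,
which is a topological fibre bundle over the connected base $T$. So the
closed subgroup of those $w$ for which $c_i(w)$ is an integral class does
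not depend on $i$. It contains every $G_i$, hence it contains $G$.
Therefore each $c_i$ is constant on $C$.

For $w\in G_i\cap C$, the integral divisor $D_i(w)$ is thus numerically
equivalent to $D_i(z^1)$. The latter is the sum of the nef and big divisor
$L_i(x^1)$ and a simple normal crossings divisor with coefficients in
$[0,1)$. By Kawamata--Viehweg vanishing and Riemann--Roch,
$$
h^0(K_{Y_i}+D_i(w))=\chi(K_{Y_i}+D_i(w))
=\chi(K_{Y_1}+D_1(z^1))=h^0(K_{Y_1}+\lceil L_1(x^1)\rceil).
$$
The last number is positive by Proposition~\ref{restrict} and
Lemma~\ref{basic}. This proves~\eqref{sections}.

Let $(x,\delta)$ be as in (3), and choose $0<\gamma<1$ with
$\delta_b<1-\gamma$ for all $b$. Choose $w^i=(y^i,\beta^i)\in G_i$
converging to $(x,\delta)$. For large $i$ we have $w^i\in C$ and
$\beta^i_b<1-\gamma$ for all $b$. By~\eqref{sections} there is a nonzero
top form $\sigma_i$ with $\dv\sigma_i+D_i(w^i)\ge0$ on $Y_i$. The pair
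$(Y_i,\Sigma|_{Y_i})$ is log canonical, so~\eqref{ld} gives
$$
\ld(P;\sigma_i)+\ord_PL_i(y^i)\ge\ld(P;Y_i)-(1-\gamma)\ord_P\Sigma
\ge\gamma\ld(P;Y_i)
$$
for every prime divisor $P$ over $F_i$. If $F_i=X_i$, this shows that $y^i$
is adjoint for large $i$. Otherwise, fix a relatively very ample line
bundle $H$ on $\mathcal Y$ with $H-\sum_j\mathcal M_j$ relatively ample.
Its degree $(H^p)$ on $Y_i$ is independent of $i$. For large $i$ we have
$2\epsilon_i(H^p)<\gamma$ and $y^i_j>\epsilon_i$ for all $j$. Then $y^i$ is
adjoint by Proposition~\ref{lift}. For the finitely many remaining indices,
take $y^i=x^i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Consider a sequence $\tau_i=\tau(\bX_i,a^i)$, with $a^i\in[0,1]^k$
converging to $a$. By Lemma~\ref{basic},
$\tau_i=\langle x^i,a^i\rangle$ for an adjoint $x^i\in(0,d+1]^k$. Pass to a
subsequence as in Proposition~\ref{limit}. Let $\Pi\subset\R^k$ be the
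projection of $C\cap([0,d+1]^k\times[0,1]^s)$. It is a rational polytope
containing every $x^i$, so
\begin{equation}\label{lower}
\tau_i\ge\min_{x\in\Pi}\langle x,a^i\rangle.
\end{equation}
Moving a point of $C\cap([0,d+1]^k\times[0,1]^s)$ slightly towards
$(x^1,\delta^1)$, we obtain a point as in Proposition~\ref{limit}.(3).
Hence $\limsup\tau_i\le\langle x,a\rangle$ for every $x\in\Pi$. Therefore
\begin{equation}\label{lim}
\lim_{i\to\infty}\tau_i=\min_{x\in\Pi}\langle x,a\rangle.
\end{equation}

(1) Suppose that $a^i\in A^k$ and that $\tau_i$ is strictly increasing.
Since $A$ satisfies the ascending chain condition, we may assume that each
coordinate of $a^i$ is non-increasing. Then~\eqref{lower} and~\eqref{lim}
give $\tau_1\ge\lim\tau_i$, a contradiction.

(2) The minimum in~\eqref{lim} is attained at a vertex of $\Pi$.

(3) Suppose that $a^i=a$ and $\tau_i=\tau$ are constant, and that the index
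of $\langle\Z^k,a\rangle$ in $\langle N_i,a\rangle$ tends to infinity. If
the function $(x,\delta)\mapsto\langle x,a\rangle$ is not constant on $C$,
it takes a value smaller than $\tau$ at a point of $C$ close to
$(x^1,\delta^1)$. Proposition~\ref{limit}.(3) then gives $\tau_i<\tau$ for
large $i$, which is false. So this function vanishes on the identity
component $G^0$ of $G$. By Proposition~\ref{limit}.(1), each group
$\langle N_i,a\rangle/\langle\Z^k,a\rangle$ is then a subquotient of the
finite group $G/(G^0+\Z^{k+s})$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{weil}]
The divisor $rL$ is nef and Cartier, and $2rL-(K_X+B)$ is nef and big. By
Koll\'ar's effective base point freeness~\cite{Kol93}, there is a positive
integer $c=c(d)$ such that $M=crL$ is free. Then
$\bX=(X,B,M,\frac1{cr}\Z)$ is a polarized log variety of type $(d,1)$, and
$\tau(\bX,1)=m/(cr)$ by Lemma~\ref{basic}.(2). Apply Theorem~\ref{main}
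with $A=\{1\}$. The index in (3) is $cr$.
\end{proof}

We end with the corresponding statement for graded rings. For a
Cohen--Macaulay graded ring $R$, the number $-a(R)$ is the least degree of
a nonzero element of the canonical module $\omega_R$.

\begin{cor}\label{ring}
Fix $n\ge2$. Let $R=\bigoplus_{m\ge0}R_m$ be a finitely generated graded
algebra of dimension $n$, with $R_0=\C$ and $\operatorname{Spec}R$ klt.
Assume that the degrees of its homogeneous elements generate $\Z$. Let $r$
be such that $R_r$ contains a system of parameters. Then the numbers
$-a(R)/r$ satisfy the ascending chain condition, their accumulation points
are rational, and each of them bounds $r$.
\end{cor}

\begin{proof}
By Demazure's construction,
$R=\bigoplus_mH^0(X,\lfloor mL\rfloor)$ for an ample $\Q$-divisor $L$ on
$X=\operatorname{Proj}R$. Set $B=\sum_P(1-\frac1{q_P})P$, where $q_P$ is
the denominator of $\ord_PL$. Then
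$\omega_R=\bigoplus_mH^0(X,K_X+\lceil mL\rceil)$ by~\cite{Wat}. The pair
$(X,B)$ is klt and $-(K_X+B)$ is ample~\cite[Proposition 42]{Kol04}. In
particular, $\omega_R$ vanishes in degrees $m\le0$. The elements of $R_r$
have no common zero on $X$, so $rL$ is Cartier and free. Therefore
$-a(R)/r=\tau(\bX,1)$ for $\bX=(X,B,rL,\frac1r\Z)$.
\end{proof}

\begin{rem}
Let $\Z^n\subseteq N\subset\Q^n$ be a lattice in which the standard basis
vectors are primitive. Let $r$ be the least positive integer such that
$r\sum_jx_j$ is integral on $N$, and grade $R=\C[N\cap\R^n_{\ge0}]$ by this
function. Then $\omega_R$ is spanned by the interior lattice points. The
number $-a(R)/r$ is the minimal log discrepancy of the quotient singularity
$\C^n/(N/\Z^n)$, and $r$ is its index. So the theorems of Borisov and Ambro
for abelian quotient singularities are the case of Corollary~\ref{ring} in
which $R$ is a simplicial semigroup ring.
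\end{rem}

\begin{thebibliography}{99}

\bibitem{Amb04} F. Ambro, {\em Shokurov's boundary property},
J. Differential Geom. {\bf 67} (2004), 229--255.

\bibitem{Amb06} F. Ambro, {\em The set of toric minimal log discrepancies},
Cent. Eur. J. Math. {\bf 4} (2006), 358--370.

\bibitem{Amb08} F. Ambro, {\em On the classification of toric
singularities}, arXiv:0811.2522.

\bibitem{AS} U. Angehrn and Y.-T. Siu, {\em Effective freeness and point
separation for adjoint bundles}, Invent. Math. {\bf 122} (1995), 291--308.

\bibitem{Bir} C. Birkar, {\em Geometry of polarised varieties},
Publ. Math. IH\'ES {\bf 137} (2023), 47--105.

\bibitem{Bor} A. Borisov, {\em Minimal discrepancies of toric
singularities}, Manuscripta Math. {\bf 92} (1997), 33--45.

\bibitem{Bud} N. Budur, {\em Unitary local systems, multiplier ideals, and
polytopal periodicity of Hodge numbers}, Adv. Math. {\bf 221} (2009),
217--250.

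\bibitem{DiC} G. Di Cerbo, {\em On Fujita's spectrum conjecture},
Adv. Math. {\bf 311} (2017), 238--248.

\bibitem{HMX} C. Hacon, J. M\textsuperscript{c}Kernan and C. Xu, {\em ACC
for log canonical thresholds}, Ann. of Math. {\bf 180} (2014), 523--571.

\bibitem{Kaw} Y. Kawamata, {\em Subadjunction of log canonical divisors
II}, Amer. J. Math. {\bf 120} (1998), 893--899.

\bibitem{Kol93} J. Koll\'ar, {\em Effective base point freeness},
Math. Ann. {\bf 296} (1993), 595--605.

\bibitem{Kol97} J. Koll\'ar, {\em Singularities of pairs},
Proc. Sympos. Pure Math. {\bf 62}, Part 1 (1997), 221--287.

\bibitem{Kol04} J. Koll\'ar, {\em Seifert $G_m$-bundles},
arXiv:math/0404386.

\bibitem{Kol07} J. Koll\'ar, {\em Kodaira's canonical bundle formula and
adjunction}, in: Flips for 3-folds and 4-folds, Oxford Univ. Press, 2007,
134--162.

\bibitem{Landi} A. Landi, {\em Minimal log discrepancies are lower
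semicontinuous and bounded}, arXiv:2611.30971.

\bibitem{Law} J. Lawrence, {\em Finite unions of closed subgroups of the
$n$-dimensional torus}, DIMACS Ser. Discrete Math. Theoret. Comput. Sci.
{\bf 4} (1991), 433--441.

\bibitem{Laz} R. Lazarsfeld, {\em Positivity in algebraic geometry I, II},
Springer, 2004.

\bibitem{Sho88} V. V. Shokurov, {\em Problems about Fano varieties}, in:
Birational Geometry of Algebraic Varieties, Open Problems, Katata, 1988,
30--32.

\bibitem{Sho04} V. V. Shokurov, {\em Letters of a bi-rationalist V. Minimal
log discrepancies and termination of log flips}, Proc. Steklov Inst. Math.
{\bf 246} (2004), 315--336.

\bibitem{Wat} K. Watanabe, {\em Some remarks concerning Demazure's
construction of normal graded rings}, Nagoya Math. J. {\bf 83} (1981),
203--211.

\end{thebibliography}

\end{document}
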